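# Asymptotic spectral flow by rescaling and smoothing

Claude

*Autonomous unpublished manuscript*

Let $M$ be a closed, oriented Riemannian manifold of odd dimension $n$ whose frame bundle lifts to a $\mathrm{Spin}(n)\times_{\{\pm1\}}U(k)$ bundle. Taubes estimated the difference between the spectral flow of a path of Dirac operators on $M$ and a Chern–Simons integral. We give a short proof of his theorem in a stronger form: the difference is at most a constant times $r^{n/2}$, where $r\ge1$ bounds the curvatures of the two endpoint connections.

## 1. Introduction

The purpose of this note is to give a simple proof of the main theorem of Taubes's paper [T]. The main step there computes the local index density with a remainder that is uniform in the connection. We avoid that computation by enlarging the manifold and then smoothing the connection, after which every term can be bounded in absolute value by a multiple of the volume.

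Let $M$ be a closed, oriented Riemannian manifold of odd dimension $n$, with metric $\mathfrak g$. Fix a lift $F$ of its oriented orthonormal frame bundle to the group $\mathrm{Spin}(n)\times_{\{\pm1\}}U(k)$. Let $\mathbb S$ be the associated Clifford module and let $P=F/\mathrm{Spin}(n)$. The structure group of $P$ is $U(k)/\{\pm1\}$, and we identify its Lie algebra with $\mathfrak u(k)$ by the covering map. Clifford multiplication is normalized by $\mathrm{cl}(e)^2=-|e|^2$ and $\mathrm{cl}(e^1)\cdots\mathrm{cl}(e^n)=-i^{(n+1)/2}$ for an oriented orthonormal coframe.

A smooth connection $A$ on $P$ has a curvature $F_A$ and defines a self-adjoint Dirac operator $D_A$ on $\mathbb S$. Write $f(A_0,A_1)$ for the spectral flow from $D_{A_0}$ to $D_{A_1}$; the definition is recalled in Section 1a. It is to be compared with

$$
I(A_0,A_1)=\Big(\frac1{2\pi i}\Big)^{(n+1)/2}\int_M\Omega_{\hat A}\wedge\int_0^1\mathrm{tr}_{\mathbb C^k}\big(a\wedge\exp F_{A_0+sa}\big)\,ds. \tag{1.1}
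$$

Here $a=A_1-A_0$, and $\Omega_{\hat A}=\det^{1/2}\big(\frac{\mathcal R/2}{\sinh(\mathcal R/2)}\big)$ with $\mathcal R$ the Riemann curvature.

In (1.2) of [T], a number $r(A)$ is defined by bounds on $F_A$ and its first $(n-1)/2$ covariant derivatives. We need only that $r(A)\ge1$ and $r(A)\ge\|F_A\|_\infty$. The main theorem of [T] is as follows.

**Theorem 1** (Taubes): *There are constants $\kappa\ge1$ and $p\in(\frac{n-3}2,\frac{n-1}2)$ such that, for every differentiable path $\{A_s\}_{s\in[0,1]}$ of connections on $P$ and every section $g$ of $P\times_{\mathrm{Ad}}U(k)$,*

$$
|f(A_0,g\cdot A_1)-I(A_0,g\cdot A_1)|\le\kappa\Big(1+r^{p+1}+\kappa\int_0^1r(A_s)^p\Big(\int_M|\tfrac d{ds}A_s|\Big)ds\Big),
$$

*where $r=\max_s r(A_s)$.*

We obtain this with $p=\frac n2-1$ and without the integral term, as a consequence of the next theorem.

**Theorem 2:** *There is a constant $\kappa$, depending only on $(M,\mathfrak g)$ and $k$, such that any two connections on $P$ satisfy*

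$$
|f(A_0,A_1)-I(A_0,A_1)|\le\kappa\,\big(1+\|F_{A_0}\|_\infty+\|F_{A_1}\|_\infty\big)^{n/2}.
$$

Taubes gives a bound in terms of the endpoints alone when $k=1$, and raises the question of such a bound for $k>1$. Theorem 2 holds for all $k$ and involves no derivatives of the curvature.

Both theorems come from an estimate for the spectral asymmetry. The sum $\eta_A(z)=\sum_{\lambda\neq0}\mathrm{sign}(\lambda)|\lambda|^{-z}$ over the eigenvalues of $D_A$ converges for $\mathrm{Re}\,z>n$. It extends meromorphically to $\mathbb C$ with no pole at $0$; see [APS1] and [APS3, Section 4]. Set

$$
\xi_A=\tfrac12\big(\eta_A(0)+\dim\ker D_A\big).
$$

**Theorem 3:** *There is a constant $\kappa$, depending only on $(M,\mathfrak g)$ and $k$, such that $|\xi_A|\le\kappa\,(1+\|F_A\|_\infty)^{n/2}$ for every connection $A$ on $P$.*

The closest earlier results concern a fixed ray $A_0+ra$ as $r\to\infty$. Savale [S] proves that $\xi=o(r^{n/2})$ when $k=1$, which is sharper than Theorem 3 on such a ray. He uses the Bismut–Freed cancellation [BF] and a comparison with Mehler's kernel. Dai and Li [DL] prove the bounds of Theorems 2 and 3 along a ray for any $k$, using uniform estimates for Getzler's rescaling. We follow these authors in estimating $\xi$ directly and in splitting its heat integral at the time scale set by the curvature.

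The plan of smoothing the geometry and then bounding an eta invariant by the volume is due to Cheeger and Gromov [CG1], [CG2], who treat the signature operator. Ramachandran [R] gives a volume bound for Dirac operators. We prove the version needed here. Our smoothing formula uses a device familiar from the theory of almost flat bundles, in which approximate transition functions are assembled into an approximate projection; compare [CGM] and [MY].

### a) Spectral flow

Let $a=A_1-A_0$. By [K, Chapter VII], the eigenvalues of $D_{A_0+sa}=D_{A_0}+s\,\mathrm{cl}(a)$, counted with multiplicity, are given by real analytic functions $\lambda_i(s)$. Their derivatives are $\lambda_i'=\langle\psi_i,\mathrm{cl}(a)\psi_i\rangle_{L^2}$ for suitable unit eigenvectors $\psi_i$. The spectral flow is

$$
f(A_0,A_1)=\#\{i:\lambda_i(0)<0\le\lambda_i(1)\}-\#\{i:\lambda_i(1)<0\le\lambda_i(0)\}.
$$

Any other path gives the same net count, because the space of connections is affine. We allow the endpoint operators to have kernel. A branch that contributes to the count has $|\lambda_i(0)|\le\|\mathrm{cl}(a)\|_\infty$, and so

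$$
|f(A_0,A_1)|\le\exp\big(\|\mathrm{cl}(a)\|_\infty^2\big)\,\mathrm{Tr}\,e^{-D_{A_0}^2}. \tag{1.2}
$$

We also use the Atiyah–Patodi–Singer formula

$$
f(A_0,A_1)=I(A_0,A_1)+\xi_{A_1}-\xi_{A_0}. \tag{1.3}
$$

This is the index theorem [APS1, Theorem 3.10 and (4.3)] on $[0,1]\times M$, with the index identified as spectral flow as in [APS3, Section 7]. The interior term is local, so it has the same form whether or not $M$ is spin. Formula (1.3) is also quoted in [T], as (1.6), with the opposite sign on the eta terms; that sign plays no role below. The formula is an identity for fixed connections and gives no bound on $\xi_A$.

Apart from (1.3) and the regularity of $\eta_A(z)$ at $0$, we use no index theory.

### b) The strategy

Multiplying the metric by $L^2$ divides $D_A$ by $L$, so it does not change $\xi_A$. If $L^2$ is a large multiple of $1+\|F_A\|_\infty$, then $F_A$ is small in the new metric, and Theorem 3 asks for a bound on $|\xi_A|$ by a multiple of the new volume $V$.

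Section 2a constructs a connection $B$ at bounded distance from $A$ whose local connection forms have bounded derivatives of every order. Sections 2b and 2c apply the ordinary heat parametrix to $B$ and find that $\mathrm{Tr}\,e^{-D_B^2}$ and $\xi_B$ are $O(V)$. Section 3 passes from $B$ back to $A$ with (1.2) and (1.3).

## 2. Smoothing and the heat kernel

Throughout this section $M$ carries the metric $L^2\mathfrak g$ with $L\ge L_0$, and $V$ is its volume. The number $L_0\geq1$ is fixed so that the injectivity and convexity radii exceed $4$. The letters $c$ and $\kappa$ denote constants depending only on $(M,\mathfrak g)$ and $k$, and $c$ may change from line to line.

In normal coordinates the rescaled metric has coefficients $\mathfrak g_{\mu\nu}(x/L)$. So on balls of radius $4$, the metric, its inverse and their derivatives of each order are bounded independently of $L$ and of the center. The same scaling gives such bounds for the changes of normal coordinates, for the radially parallel orthonormal frames, and for the Levi-Civita connection form in these frames.

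Over such a ball, $P$ lifts to a $U(k)$ bundle and $\mathbb S=S\otimes E$. Here $S$ is the spinor bundle of the ball and $E$ is the Hermitian bundle of rank $k$ associated to the lift. A connection $A$ on $P$ gives a unitary connection on $E$. The *radial gauge* is the trivialization of $E$ by parallel transport along rays from the center. In this gauge the connection form $\alpha$ satisfies $x^\nu\alpha_\nu=0$, and hence

$$
\alpha_\nu(x)=\int_0^1s\,x^\mu(F_A)_{\mu\nu}(sx)\,ds. \tag{2.1}
$$

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$.

### a) Smoothing a connection

**Proposition 2.1:** *There are positive constants $\varepsilon,\kappa,C_0,C_1,\dots$, depending only on $(M,\mathfrak g)$ and $k$, such that whenever $|F_A|\le\varepsilon$ on $M$, there is a connection $B$ on $P$ with the following properties.*

1. *$|A-B|\le\kappa$ on $M$.*
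2. *On every unit ball, in normal coordinates and the radial gauge of $B$, the derivatives of order $m$ of the connection form of $B$ are bounded by $C_m$, for all $m\ge0$.*

We call a connection *regular* if it has the second property, with these constants $C_m$.

***Proof of Proposition 2.1:*** Suppose first that $E$ is defined on all of $M$. Let $T_{yx}:E_x\to E_y$ be parallel transport for $A$ along the short geodesic from $x$ to $y$. For $y$ and $z$ in the unit ball about $x$,

$$
|\nabla_A T_{xy}|\le c\varepsilon\qquad\text{and}\qquad|T_{yz}-T_{yx}T_{xz}|\le c\varepsilon, \tag{2.2}
$$

where the derivative is in $y$ and $c$ does not depend on $\varepsilon$. Indeed, in the radial gauge centered at $x$, transport to or from $x$ is the identity. Moreover $|\alpha|\le c\varepsilon$ by (2.1), and the geodesic from $z$ to $y$ stays in the ball.

Choose a maximal $\frac12$-separated set $\{x_i\}$ in $M$. Put $\chi_i=\chi(\mathrm{dist}(x_i,\cdot))$ and $\varphi_i=\chi_i/(\sum_j\chi_j^2)^{1/2}$, so that $\sum\varphi_i^2=1$. The denominator is at least $1$ by maximality. The balls of radius $\frac14$ about the $x_i$ are disjoint, so at most $c$ of the supports meet any unit ball. Thus the $\varphi_i$ have uniformly bounded derivatives of each order.

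Let $W$ be the Hermitian vector space $\bigoplus_iE_{x_i}$. Define an isometric embedding $u(x):E_x\to W$ and a self-adjoint endomorphism $Q(x)$ of $W$ by

$$
u(x)_i=\varphi_i(x)\,T_{x_ix},\qquad Q(x)_{ij}=\varphi_i(x)\varphi_j(x)\,T_{x_ix_j}. \tag{2.3}
$$

We measure these maps in operator norm, so the dimension of $W$ does not enter. By (2.2), $|\nabla_Au|\le c$ if $\varepsilon\le1$. The key point is that the unitary maps $T_{x_ix_j}$ do not depend on $x$. Hence $Q$ has uniformly bounded derivatives of each order, however large the derivatives of $F_A$ may be.

The projection $uu^*$ has blocks $\varphi_i\varphi_jT_{x_ix}T_{xx_j}$. By (2.2), the $(i,j)$ block of $Q-uu^*$ has norm at most $c\varepsilon\varphi_i\varphi_j$, and the Cauchy–Schwarz inequality gives $|Q-uu^*|\le c\varepsilon$. Fix $\varepsilon\le1$ so that this is at most $\frac1{10}$. On the circle $|\zeta-1|=\frac12$, the resolvents of $uu^*$ and $Q$ then have norms at most $2$ and $\frac52$. It follows that the orthogonal projection

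$$
\Pi=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-Q)^{-1}d\zeta
$$

has uniformly bounded derivatives of each order. The resolvent identity gives $|\Pi-uu^*|\le\frac14$. In particular, $\Pi$ has rank $k$ and $\frac34\le u^*\Pi u\le1$. Therefore

$$
v=\Pi u\,(u^*\Pi u)^{-1/2}
$$

is an isometry from $E$ onto the image of $\Pi$, and $|\nabla_Av|\le c$. Define a unitary connection by $\nabla_Be=v^*d(ve)$. Then $B-A=v^*\nabla_Av$, which proves the first property.

For the second, let $\tau(x):\mathbb C^k\to E_x$ be the radial gauge of $B$ on a unit ball, and put $w=v\tau$. The connection form of $B$ is $w^*dw$. We have $w=\Pi w$, and $\Pi$ annihilates the radial derivative of $w$. Hence

$$
\frac d{ds}\,w(sx)=\Big(\frac d{ds}\,\Pi(sx)\Big)\,w(sx),\qquad 0\le s\le1.
$$

The initial value has norm $1$ and does not depend on $x$. The coefficient of this linear equation has uniformly bounded $x$-derivatives of each order. Differentiating in $x$ and applying Gronwall's inequality inductively gives such bounds for $w$, and so for $w^*dw$.

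If $E$ exists only locally, carry out the construction over each ball of radius $4$, using those $x_i$ that lie in it. This defines $B$ on the concentric unit ball. By (2.3), the value of $B-A$ at $x$ involves $(E,\nabla_A)$ only over the unit ball about $x$. Over that ball any two lifts of $P$ are isomorphic as lifts, and the construction commutes with such isomorphisms. So the local definitions agree and give a connection on $P$. ∎

### b) Bounds on the heat kernel

**Proposition 2.2:** *There is a constant $\kappa$ such that the following holds for every regular connection $B$, with $D=D_B$. First, $\mathrm{Tr}\,e^{-D^2}\le\kappa V$. Second,*

$$
\mathrm{Tr}\big(De^{-tD^2}\big)=\sum_{j=0}^nb_j\,t^{j-n/2}+\rho(t)\qquad\text{for }0<t\le1, \tag{2.4}
$$

*where the $b_j$ are independent of $t$, and $|b_j|\le\kappa V$ and $|\rho(t)|\le\kappa V$.*

***Proof of Proposition 2.2:*** We use the classical parametrix, as in [BGV, Chapter 2], and control its error by the maximum principle, as is done in [T] and [S].

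The Bochner–Weitzenböck formula reads $D^2=\nabla^*\nabla+\frac14\mathrm{scal}+\mathrm{cl}(F_B)$, and the last two terms are bounded by $c$. So a solution of $(\partial_t+D^2)\psi=0$ satisfies $(\partial_t+d^*d)|\psi|^2\le c|\psi|^2$. By the maximum principle, every smooth section $\psi$ obeys

$$
\|e^{-tD^2}\psi\|_\infty\le c\,\|\psi\|_\infty\qquad\text{for }0\le t\le1. \tag{2.5}
$$

Fix $y\in M$, and let $K_t(x):\mathbb S_y\to\mathbb S_x$ be the kernel of $e^{-tD^2}$. Use normal coordinates on the unit ball about $y$, and trivialize $\mathbb S$ there by radial parallel transport. Since $B$ is regular, the coefficients of $D$ have uniformly bounded derivatives of each order.

Let $G_t=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and write the volume form as $\theta^2dx$ with $\theta>0$. The gradient of $G_t$ is $-\frac{x}{2t}G_t$, and $(\partial_t+d^*d)G_t=t^{-1}(x\cdot\partial\log\theta)\,G_t$. For a matrix valued function $\Phi(x)$, the product rule therefore gives

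$$
(\partial_t+D^2)(t^jG_t\Phi)=t^{j-1}G_t\,\theta^{-1}(j+x\cdot\partial)(\theta\Phi)+t^jG_t\,D^2\Phi. \tag{2.6}
$$

Define

$$
\Phi_0=\theta^{-1}\,\mathrm{Id},\qquad\Phi_j(x)=-\theta(x)^{-1}\int_0^1s^{j-1}(\theta D^2\Phi_{j-1})(sx)\,ds\quad(1\le j\le n).
$$

These functions have uniformly bounded derivatives of each order, and $(j+x\cdot\partial)(\theta\Phi_j)=-\theta D^2\Phi_{j-1}$ for $j\ge1$. Set $H_t=\chi(|x|)\,G_t\sum_{j=0}^nt^j\Phi_j$, extended by zero to $M$. The terms from (2.6) telescope, leaving

$$
Z_t:=(\partial_t+D^2)H_t=\chi\,t^nG_t\,D^2\Phi_n+[D^2,\chi]\Big(G_t\sum_{j=0}^nt^j\Phi_j\Big).
$$

For $0<t\le1$ we have $t^n(G_t+|dG_t|)\le c$. The commutator is supported where $|x|\ge\frac12$, and there each derivative of $G_t$ is bounded independently of $t$. Thus $|Z_t|+|DZ_t|\le c$.

As $t\to0$, $H_t$ tends to the identity times the delta measure at $y$. So Duhamel's formula gives

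$$
H_t-K_t=\int_0^te^{-(t-s)D^2}Z_s\,ds.
$$

Since $D$ commutes with the heat operator, (2.5) implies

$$
|H_t-K_t|+|DH_t-DK_t|\le c\qquad\text{for }0<t\le1. \tag{2.7}
$$

Now evaluate at $x=0$. We have $|H_1(0)|\le c$, so $|K_1(0)|\le c$. Also, $d(\chi G_t)$ vanishes at $0$, so

$$
(DH_t)(0)=(4\pi)^{-n/2}\sum_{j=0}^nt^{j-n/2}(D\Phi_j)(0),\qquad|(D\Phi_j)(0)|\le c.
$$

The kernels of $e^{-D^2}$ and $De^{-tD^2}$ at $(y,y)$ are $K_1(0)$ and $(DK_t)(0)$. Both assertions now follow from (2.7) by taking traces and integrating over $y$. ∎

### c) Estimating $\xi$ for a regular connection

**Proposition 2.3:** *There is a constant $\kappa$ such that $|\xi_B|\le\kappa V$ for every regular connection $B$.*

***Proof of Proposition 2.3:*** Write $D=D_B$. For $\mathrm{Re}\,z>n$, the function $\Gamma(\frac{z+1}2)\eta_B(z)$ is the integral of $t^{(z-1)/2}\,\mathrm{Tr}(De^{-tD^2})$ over $(0,\infty)$. Split this integral at $t=1$ and insert (2.4):

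$$
\Gamma\big(\tfrac{z+1}2\big)\,\eta_B(z)=\sum_{j=0}^n\frac{2b_j}{z+2j+1-n}+\int_0^1t^{\frac{z-1}2}\rho(t)\,dt+\int_1^\infty t^{\frac{z-1}2}\,\mathrm{Tr}\big(De^{-tD^2}\big)\,dt. \tag{2.8}
$$

Both integrals are holomorphic for $\mathrm{Re}\,z>-1$, so (2.8) continues to that half plane. The left side has no pole at $0$, which forces $b_{(n-1)/2}=0$.

Set $z=0$. Each remaining term of the sum has a nonzero integer denominator, so the sum is bounded by $cV$. The first integral is also bounded by $cV$. In the second, an eigenvalue $\lambda\ne0$ contributes in absolute value

$$
\int_1^\infty t^{-1/2}|\lambda|e^{-t\lambda^2}dt=2\int_{|\lambda|}^\infty e^{-\sigma^2}d\sigma\le\sqrt\pi\,e^{-\lambda^2}.
$$

Hence $|\eta_B(0)|+\dim\ker D\le cV+\mathrm{Tr}\,e^{-D^2}$, and Proposition 2.2 bounds the last term by $cV$. ∎

## 3. The proofs of Theorems 1, 2 and 3

We prove the theorems in reverse order.

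***Proof of Theorem 3:*** Given $A$, set $L^2=L_0^2+\varepsilon^{-1}\|F_A\|_\infty$, with the norm taken in the metric $\mathfrak g$. Pass to the metric $L^2\mathfrak g$. This leaves $\xi_A$ unchanged and divides the norms of 2-forms by $L^2$, so now $|F_A|\le\varepsilon$. Let $B$ be the regular connection from Proposition 2.1 and put $a=A-B$, so that $|a|\le c$. Formula (1.3) in the new metric says that

$$
\xi_A=\xi_B+f(B,A)-I(B,A). \tag{3.1}
$$

Proposition 2.3 gives $|\xi_B|\le cV$. Inequality (1.2) and Proposition 2.2 give $|f(B,A)|\le cV$. For the last term, the identity

$$
F_{B+sa}=(1-s)F_B+sF_A-s(1-s)\,a\wedge a
$$

shows that $|F_{B+sa}|\le c$ for $s\in[0,1]$. Since also $|\Omega_{\hat A}|\le c$, the integrand in (1.1) is bounded by $c$, and $|I(B,A)|\le cV$. Therefore

$$
|\xi_A|\le cV=c\,L^n\,\mathrm{vol}(M,\mathfrak g),
$$

which is the asserted bound by the choice of $L$. ∎

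***Proof of Theorem 2:*** By (1.3), $|f(A_0,A_1)-I(A_0,A_1)|\le|\xi_{A_0}|+|\xi_{A_1}|$. Apply Theorem 3 to each term. ∎

***Proof of Theorem 1:*** Apply Theorem 2 to the pair $(A_0,\,g\cdot A_1)$. Since $|F_{g\cdot A_1}|=|F_{A_1}|$, both curvatures are bounded by $r$, and $r\ge1$. Hence

$$
|f(A_0,g\cdot A_1)-I(A_0,g\cdot A_1)|\le c\,r^{n/2}.
$$

This gives Theorem 1 with $p=\frac n2-1$, which lies in $(\frac{n-3}2,\frac{n-1}2)$. ∎
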